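\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathrsfs,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\title{An elementary lower bound for the partial sum operator on $\sH^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson recently proved that the $N$th partial sum operator on the Hardy space $\sH^1$ of Dirichlet series has norm of order $\log N/\log\log N$. We give an elementary proof of his lower bound, with a slightly larger constant:
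$$\liminf_{N\to\infty}\frac{\log\log N}{\log N}\norm{S_N}_{\sH^1\to\sH^1}\geq\frac{1}{6\pi}.$$
The proof rests on the exponential series and a telescoping sum to which every prime contributes the same amount.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<p<\infty$. Completing the Dirichlet polynomials with respect to
$$\norm{f}_{\sH^p}^p=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^T\abs{f(it)}^p\,\dd t$$
produces the Hardy space $\sH^p$. Its endpoint analogue $\sH^\infty$ consists of the Dirichlet series that extend to bounded analytic functions on $\Re s>0$. This note concerns the growth in $N$ of the norm of
$$S_N\Bigl(\sum_{n=1}^\infty a_nn^{-s}\Bigr)=\sum_{n=1}^Na_nn^{-s}.$$

For $1<p<\infty$ there is no growth, and Konyagin, Queff\'elec, Saksman and Seip \cite{KQSS} identified the supremum of the norms as $1/\sin(\pi/p)$. On $\sH^\infty$ the order is $\log N$, by an upper bound of Balasubramanian, Calado and Queff\'elec \cite{BCQ} and a lower bound of Chen and Fu \cite{CF}. Bondarenko, Brevig, Saksman and Seip studied the range $0<p\leq1$. For $p=1$ they proved \cite[Theorem 5.2]{BBSS} that there is an absolute constant $C$ with
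\begin{equation}\label{eq:upper}
\norm{S_N}_{\sH^1\to\sH^1}\leq C\frac{\log N}{\log\log N}
\end{equation}
for all large $N$. Andersson \cite[Theorem 1]{And} recently obtained a matching lower bound, with asymptotic constant $(1-\log2)/(2\pi)$. Our aim is a simpler proof of his theorem, which we state in a slightly stronger form.

\begin{theorem}\label{thm:main}
We have
$$\liminf_{N\to\infty}\frac{\log\log N}{\log N}\norm{S_N}_{\sH^1\to\sH^1}\geq\frac{1}{6\pi}>\frac{1-\log2}{2\pi}.$$
In view of \eqref{eq:upper}, it follows that $\norm{S_N}_{\sH^1\to\sH^1}\asymp\log N/\log\log N$ as $N\to\infty$.
\end{theorem}

We keep Andersson's test function, a Riesz product multiplied by a monomial; the use of the monomial goes back to \cite{BBSS}. The difficulty is to bound its partial sum from below. In \cite{And} this is done by proving a version of Helson's $L\log L$ inequality \cite{Hel}, through Runge's theorem and a regularization of $z\log z$, and then computing the entropy of the Riesz product. We replace these steps by a direct estimate that adds one prime at a time. It needs no function theory, no $L\log L$ inequality and no entropy computation. It yields $1/4$ per prime where Andersson has $1-\log2$. The loss is more than repaid by the observation that the product of the primes may be as large as $N^{2/3}/2$, rather than about $N^{1/2}$.

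\section{The proof}

Let $p_1<p_2<\cdots$ be the primes. A point $\chi=(\chi_1,\chi_2,\dots)$ of $\bT^\infty$ defines a completely multiplicative function on the positive rationals through $\chi(p_j)=\chi_j$. We write $\bE$ for integration against the Haar probability measure of $\bT^\infty$, so that $\bE\chi(q)=0$ for $q\neq1$. For finite sums, the Bohr lift (see \cite[Chapter 6]{QQ}) gives
$$\Bigl\lVert\sum_na_nn^{-s}\Bigr\rVert_{\sH^1}=\bE\Bigl\lvert\sum_na_n\chi(n)\Bigr\rvert,$$
and we identify these two sums from now on.

The Riesz products
$$R_0=1,\qquad R_d=\prod_{j=1}^d(1+\Re\chi_j)$$
are nonnegative and have mean $1$. Multiplying out, we find that $R_d=\sum_qc_q\chi(q)$, where $q$ runs over the fractions $a/b$ for which $ab$ divides $p_1\cdots p_d$. The coefficients are real, with $c_1=1$ and $c_{1/q}=c_q$. Hence
$$R_d=1+2\Re u_d,\qquad\text{where}\quad u_d=\sum_{q<1}c_q\chi(q).$$

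\begin{lemma}\label{lem:main}
For every $d\geq1$, we have $\bE\abs{\Im u_d}\geq d/(4\pi)$.
\end{lemma}

\begin{proof}
Put $V=2\Im u_d$, so that $1+2u_d=R_d+iV$, and let $t>0$. A product of numbers in $(0,1)$ is never $1$, so $\bE u_d^n=0$ for $n\geq1$. The exponential series therefore gives $\bE e^{-t(1+2u_d)}=e^{-t}$. The real part of this identity is $\bE[e^{-tR_d}\cos tV]=e^{-tR_0}$. Since $R_d\geq0$, it follows that
\begin{equation}\label{eq:total}
\bE(1-\cos tV)\geq\bE\bigl[e^{-tR_d}(1-\cos tV)\bigr]=\bE e^{-tR_d}-\bE e^{-tR_0}.
\end{equation}

We telescope the right-hand side. For real $x$, the mean of $e^{-x\cos\theta}$ over a period equals that of $\cosh(x\cos\theta)$, and so it is at least $1+x^2/4$. As $R_{k+1}=R_k+R_k\Re\chi_{k+1}$, integration in $\chi_{k+1}$ shows that
$$\bE e^{-tR_{k+1}}-\bE e^{-tR_k}\geq\frac{t^2}{4}\,\bE\bigl[R_k^2e^{-tR_k}\bigr].$$
Summing over $k$ and using \eqref{eq:total}, we obtain
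$$\bE\,\frac{1-\cos tV}{t^2}\geq\frac14\sum_{k=0}^{d-1}\bE\bigl[R_k^2e^{-tR_k}\bigr].$$
Now integrate over $t>0$. All integrands are nonnegative, and
$$\int_0^\infty\frac{1-\cos tV}{t^2}\,\dd t=\frac\pi2\abs{V},\qquad\int_0^\infty R_k^2e^{-tR_k}\,\dd t=R_k.$$
Thus $\pi\,\bE\abs{\Im u_d}=\frac\pi2\,\bE\abs V\geq\frac14\sum_{k=0}^{d-1}\bE R_k=\frac d4$.
\end{proof}

\begin{remark}
The vanishing of $\bE u_d^n$ is also the starting point in \cite{And}, where the argument is modelled on \cite{Hel}. Recovering $\bE\abs V$ from $\bE\cos tV$ is a classical device in probability; see for instance \cite{vBE}. If $R_d$ were replaced by $0$, the identity $\bE[e^{-tR_d}\cos tV]=e^{-t}$ would describe a Cauchy law, which has no first moment. For the classical link between Cauchy laws and boundary values of analytic functions, compare \cite{Let}.
\end{remark}

It remains to place the centre of the Riesz product just below $N$.

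\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $0<\alpha<2/3$, and set
$$d=\Bigl\lfloor\frac{\alpha\log N}{\log\log N}\Bigr\rfloor,\qquad M=p_1\cdots p_d,\qquad m=\lfloor N/M\rfloor.$$
Chebyshev's estimate $p_d=O(d\log d)$ gives $p_d=O(\log N)$, so $M\leq p_d^d\leq N^{\alpha+o(1)}$. Hence $m\geq\sqrt M$ for large $N$. The function
$$f=\chi(mM)R_d=\sum_qc_q\chi(mMq)$$
is a Dirichlet polynomial, because the denominator of each $q$ divides $M$, and its norm is $\bE R_d=1$.

If $q\leq1$, then $mMq\leq N$. If $q=a/b>1$, then $b^2<ab\leq M\leq m^2$, and therefore
$$mMq\geq mM(1+1/b)>(m+1)M>N.$$
Thus $S_Nf=\chi(mM)(1+u_d)$, and Lemma \ref{lem:main} yields
$$\norm{S_N}_{\sH^1\to\sH^1}\geq\bE\abs{1+u_d}\geq\bE\abs{\Im u_d}\geq\frac{d}{4\pi}.$$
Letting $N\to\infty$ and then $\alpha\to2/3$ gives the constant $1/(6\pi)$. This exceeds $(1-\log2)/(2\pi)$ because $\log2>2/3$. Together with \eqref{eq:upper}, the lower bound gives the asserted order of growth.
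\end{proof}

\end{document}
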